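\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\adm}{\mathit{adm}}
\newcommand{\com}{\mathit{com}}
\newcommand{\prf}{\mathit{prf}}
\newcommand{\stb}{\mathit{stb}}
\newcommand{\sem}{\mathit{sem}}
\newcommand{\stg}{\mathit{stg}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\eop}{\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]

\begin{document}

\begin{center}
{\Large\bf The Complexity of Representability for\\[3pt] Argumentation Frameworks}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
An argumentation framework is a directed graph that encodes a family of sets,
its extensions. It is compact if each of its arguments occurs in some
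extension. We study the open problem of describing the families encoded by
compact frameworks. We prove that recognizing these families is
$\Sigma_2^P$-complete for each of the stable, preferred, semi-stable, stage,
admissible and complete semantics, even though the family is listed
explicitly. Hence they have no description by conditions checkable in NP or in
coNP, unless $\mathrm{NP}=\mathrm{coNP}$. We also show that without the
compactness requirement the problem for the complete semantics is NP-complete.
Finally, we apply our construction to the minimization of frameworks.
\end{abstract}

\section{Introduction}

This paper is about the expressive power of the argumentation frameworks of
Dung \cite{du95}. Once a semantics is fixed, a framework determines a family
of sets of arguments, called its extensions. The representability problem,
known in argumentation as {\em realizability}, goes in the other direction. We
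are given a family of sets, and we ask whether it is the family of all
extensions of some framework.

Marek, Treur and Truszczy\'nski \cite{mtt97} studied this question for default
theories. For argumentation frameworks it was taken up by Dunne, Dvo\v{r}\'ak,
Linsbichler and Woltran \cite{ddlw15}. They characterized the representable
families for the admissible, stable, preferred, semi-stable and stage
semantics, by conditions that can be tested in polynomial time. Their
constructions use {\em auxiliary} arguments, which belong to no extension.

Baumann, Dvo\v{r}\'ak, Linsbichler, Strass and Woltran \cite{bdlsw14} asked
which families can be represented by {\em compact} frameworks, that is,
without auxiliary arguments. They also asked when a given framework has a
compact equivalent. They obtained some necessary and some sufficient
conditions. For the stable semantics they gave a characterization that depends
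on the {\em explicit conflict conjecture}. That conjecture was later refuted
\cite{bdlssw16}, and the problem remained open. We know of no earlier hardness
result for it. Complexity has been studied for related problems, in which the
sets to be avoided are listed as negative examples \cite{nwj19}, or in which
the input is taken to have size exponential in the number of arguments
\cite{lps16}.

Our main result is that compact representability is $\Sigma_2^P$-complete for
the five semantics named above and for the complete semantics. So a
characterization of the kind found in \cite{ddlw15} does not exist, unless
$\mathrm{P}=\mathrm{NP}$. Unless $\mathrm{NP}=\mathrm{coNP}$, it does not even
help to allow conditions that assert the existence of an efficiently checkable
attack relation, or the absence of an efficiently checkable obstruction. Each
of our hard families can be represented with a single auxiliary argument. It
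follows that the second question of \cite{bdlsw14} is $\Sigma_2^P$-hard, too.

We also classify the one case, among these six semantics, in which the
unrestricted problem is not covered by \cite{ddlw15}. This is the complete
semantics. Here Linsbichler \cite{li18} gave a characterization that involves
a search over sets of attacks. We show that the problem is NP-complete.

The method resembles that of \cite{mtt97}. There, a finite family is represented by
giving each member a default of its own, which generates that member and
blocks the defaults of the others. Unwanted extensions are removed by
self-defeating defaults, using formulas that distinguish them. We use mutually
blocking arguments, called selectors, to put prescribed small sets into a
family, and self-attacking arguments to remove sets from it. For a lower bound
more care is needed. If each member of a family has an argument of its
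own, then the family is compactly representable under the stable semantics:
let that argument attack everything outside the member. We therefore use
selectors in pairs. The pairs force attacks which prevent the selectors from
being used to remove an unwanted extension.

Several other ingredients are known. The encoding of clauses by arguments goes
back to Dimopoulos and Torres \cite{dt96}, and its bipartite form to Dunne
\cite{du07}. Mutually attacking arguments are added in \cite{bdlsw14} to make
a framework compact. Self-attacking arguments are used to remove extensions in
\cite{ddlw15}. The plan of listing enough solutions to exhibit all local
configurations occurs in the coNP-hardness proofs for inverse satisfiability
\cite{ks98} and for the decomposability of relations \cite{go12}.

\section{Preliminaries}

A {\em framework} is a pair $F=(A,R)$, where $A$ is a finite set of
{\em arguments} and $R\subseteq A\times A$. If $(a,b)\in R$, then $a$
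{\em attacks} $b$. A set attacks $b$ if one of its elements does. For
$Q\subseteq A$, the framework induced on $Q$ is denoted by $F|Q$.

A set $X\subseteq A$ is {\em conflict-free} if it attacks none of its
elements. It {\em defends} $a$ if it attacks every attacker of $a$. The
{\em range} of $X$ consists of $X$ and the arguments attacked by $X$. A
conflict-free set $X$ is
\begin{itemize}
\item {\em admissible} if it defends all its elements;
\item {\em complete} if it defends its elements and no other arguments;
\item {\em preferred} if it is a maximal admissible set;
\item {\em stable} if its range is $A$;
\item {\em semi-stable} if it is admissible and its range is maximal among the
ranges of admissible sets;
\item {\em stage} if its range is maximal among the ranges of conflict-free
sets.
\end{itemize}
Maximality always refers to inclusion. These six families of {\em extensions}
are denoted by $\adm(F)$, $\com(F)$, $\prf(F)$, $\stb(F)$, $\sem(F)$ and
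$\stg(F)$. The letter $\sigma$ stands for any of the six semantics. We need
the following standard properties \cite{du95,ve96,ccd12}. The last one is a
special case of Richardson's theorem on digraphs without odd cycles
\cite{ri53}.
\begin{description}
\item[(P1)] The preferred extensions are the maximal complete extensions, and
$\stb(F)\subseteq\sem(F)\subseteq\prf(F)$. Stable and stage extensions are
maximal conflict-free sets.
\item[(P2)] If $\stb(F)\neq\emptyset$, then $\sem(F)=\stg(F)=\stb(F)$.
\item[(P3)] A conflict-free union of admissible sets is admissible. If an
admissible set $X$ defends $a$, then $X\cup\{a\}$ is admissible.
\item[(P4)] If $A$ is the union of two conflict-free sets, then
$\stb(F)\neq\emptyset$.
\end{description}
Note also that a conflict-free set neither contains nor defends an argument
that attacks itself.

By a {\em family} we mean a finite set of finite sets. As an input to an
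algorithm, it is given by the list of its members.

\begin{definition}\rm
A family $\T$ is {\em $\sigma$-representable} if $\T=\sigma(F)$ for some
framework $F$. The arguments of $F$ outside $\bigcup\sigma(F)$ are
{\em auxiliary}. If there are none, then $F$ is {\em $\sigma$-compact} and
$\T$ is {\em compactly $\sigma$-representable}.
\end{definition}

\begin{definition}\rm
Frameworks $F$ and $G$ are {\em $\sigma$-equivalent} if $\sigma(F)=\sigma(G)$.
\end{definition}

\begin{definition}\rm
Arguments $u$ and $v$, possibly equal, are {\em compatible} in a family $\T$
if some member of $\T$ contains both.
\end{definition}

If all members of $\T$ are conflict-free in a framework, then that framework
has no attack between compatible arguments. We use this fact throughout.

\section{Frameworks without the compactness requirement}

In this section we deal with the complete semantics. The later sections do not
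depend on it.

Say that $Y$ is {\em derivable} from $X$ in a framework if
$Y=X\cup\{a_1,\ldots,a_r\}$, where $r\geq0$ and each $a_j$ is defended by
$X\cup\{a_1,\ldots,a_{j-1}\}$. Derivability is transitive. If $Y$ is derivable
from $X$, then $Y\cup W$ is derivable from $X\cup W$. By (P3), a set derivable
from an admissible set is admissible.

The first result is a variant of the characterization in \cite{li18}, and we
do not claim it as new. We prove it in the form that we need.

\begin{proposition}\label{com-char}
A family $\T$ is $\com$-representable if and only if it has a least member and
there is a framework $G$ on $A=\bigcup\T$ such that:
\begin{description}
\item[(C1)] every member of $\T$ is admissible in $G$;
\item[(C2)] if $S,T\in\T$ and $S\cup T$ is conflict-free in $G$, then there is
a least member of $\T$ containing $S\cup T$, and it is derivable from
$S\cup T$ in $G$.
\end{description}
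\end{proposition}
Proof: Let $\T=\com(F)$ and put $G=F|A$. Then (C1) holds. Start from a set $X$
admissible in $F$ and add defended arguments for as long as possible. By (P3),
the result is a complete extension. By induction, it is contained in every
complete extension containing $X$. All the added arguments lie in $A$, so the
result is derivable from $X$ in $G$. Taking $X=\emptyset$ gives the least
member, and taking $X=S\cup T$ gives (C2).

Conversely, assume that the conditions hold. We claim that, for every
conflict-free union $U$ of members of $\T$, there is a least member $J(U)$
containing $U$, and it is derivable from $U$ in $G$. We use induction on the
number of members in the union. The elements of the least member of $\T$ are
compatible with all of $A$, so they have no attackers. This settles the empty
union. Next, let $U=U'\cup T$, where $T\in\T$ and the claim holds for $U'$.
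The set $J(U')\cup T$ is derivable from the admissible set $U$, so it is
conflict-free. Applying (C2) to $J(U')$ and $T$ gives the required member
$J(U)$.

For a conflict-free $X\subseteq A$, let $X^\circ$ be the union of the members
of $\T$ contained in $X$. Obtain $F$ from $G$ by adding, for each such $X$, an
argument $e_X$. It attacks itself and all of $A\setminus J(X^\circ)$, and it
is attacked by all of $A\setminus X$.

The frameworks $F$ and $G$ have the same conflict-free sets. Such a set $Y$
fails to attack $e_X$ exactly when $Y\subseteq X$, and then
$J(Y^\circ)\subseteq J(X^\circ)$. Consequently,
\begin{equation}\label{def-eq}
\mbox{$Y$ defends $a$ in $F$}\quad\mbox{iff}\quad
\mbox{$a\in J(Y^\circ)$ and $Y$ defends $a$ in $G$.}
\end{equation}
If $Y\in\T$, then $J(Y^\circ)=Y$, and $Y\in\com(F)$ by (C1) and
(\ref{def-eq}). If $Y\in\com(F)$, then $Y\subseteq J(Y^\circ)$ by
(\ref{def-eq}). Induction along a derivation of $J(Y^\circ)$ from $Y^\circ$,
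again using (\ref{def-eq}), gives the reverse inclusion. Thus $Y\in\T$. \eop

The next theorem shows that the search for $G$ is intractable.

\begin{theorem}\label{com-np}
It is NP-complete to decide whether a family is $\com$-representable. This
remains true if all its members have at most four elements.
\end{theorem}
Proof: Given $G$, conditions (C1) and (C2) can be tested in polynomial time,
since a derivation can be sought greedily. So the problem is in NP.

Let $\psi$ be a CNF formula whose clauses have between one and three literals
and contain no complementary pair. Write $\bar\ell$ for the complement of a
literal $\ell$. We use the literals as arguments, together with new arguments
$p_x,q_x$ for each variable $x$, and $b_C,d_C,f_C$ for each clause $C$. The
{\em basic} members of $\T$ are $\emptyset$ and the sets
\[
\{p_x\},\quad \{q_x\},\quad J_x=\{p_x,q_x,x,\neg x\},\quad
S_C=\{b_C,d_C\},\quad T_C=C\cup\{f_C\}.
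\]
In addition, $\T$ contains a set $P\cup\{r_P\}$, with a new argument $r_P$,
for each of the following pairs $P$:
\[
\{b_C,p_x\},\ \{b_C,q_x\}\ \ (\mbox{$x$ occurs in $C$}),\qquad
\{b_C,f_C\},\qquad \{d_C,v\}\ \ (v\in T_C).
\]
We show that $\T$ is $\com$-representable if and only if $\psi$ is
satisfiable.

Assume that $G$ satisfies (C1) and (C2). The only member containing both $p_x$
and $q_x$ is $J_x$. By (C2), the set $\{p_x,q_x\}$ defends $x$ or $\neg x$.
For each $x$, choose one such defended literal and make it false. This defines
a valuation.

Consider a clause $C$. No member contains $S_C\cup T_C$, so by (C2) this set
is not conflict-free. Its only incompatible pairs are $\{b_C,\ell\}$ with
$\ell\in C$. If $\ell$ attacks $b_C$, then the admissible set $S_C$ attacks
$\ell$, and it can do so only through $b_C$. So in every case $b_C$ attacks
some $\ell\in C$. Let $x$ be the variable of $\ell$. As $b_C$ is compatible
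with $p_x$ and with $q_x$, the set $\{p_x,q_x\}$ does not defend $\ell$. Hence
$\ell$ is true, and the valuation satisfies $\psi$.

Conversely, fix a valuation satisfying $\psi$. Let the attacks of $G$ be all
ordered pairs of incompatible arguments, with the following exceptions. For
each $C$ and each $\ell\in C$, omit $(b_C,\bar\ell)$. If $\ell$ is false, omit
also $(b_C,\ell)$ and $(\ell,b_C)$.

The only attacks that are not mutual are $(\bar\ell,b_C)$ for $\ell\in C$. A
member containing $b_C$ also contains $d_C$ or some $r_P$ with $b_C\in P$, and
this argument attacks $\bar\ell$. Thus (C1) holds.

Condition (C2) is trivial when $S$ and $T$ are comparable. Let them be
incomparable, with $S\cup T$ conflict-free. Both are basic, since $r_P$
attacks everything outside $P\cup\{r_P\}$. Each of them therefore contains an
argument of the form $p_x$, $q_x$, $d_C$ or $f_C$. Two distinct arguments of
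these forms attack each other, except for the pairs $\{p_x,q_x\}$ and
$\{d_C,f_C\}$. Moreover, $S_C\cup T_C$ is not conflict-free, because $b_C$
attacks a true literal of $C$. It follows that $S\cup T=\{p_x,q_x\}$ for some
$x$.

It remains to derive $J_x$ from $\{p_x,q_x\}$. This set attacks every argument
outside $J_x$, except the arguments $b_C$ with $x$ occurring in $C$. Let
$\lambda$ be the false literal of $x$. None of these $b_C$ attacks $\lambda$,
so $\{p_x,q_x\}$ defends $\lambda$. If one of them attacks $\bar\lambda$, then
$\bar\lambda\in C$, and so $\lambda$ attacks $b_C$. Hence
$\{p_x,q_x,\lambda\}$ defends $\bar\lambda$. Thus (C2) holds, and
Proposition~\ref{com-char} applies. \eop

\section{Selecting subframeworks}

We now describe a way to make the extensions of chosen subframeworks appear
within the extensions of one larger framework.

Let $H$ be a framework on a nonempty set $V$. Let $\Q$ be a family of nonempty
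subsets of $V$, called {\em tests}. Throughout this section we assume:
\begin{description}
\item[(A1)] each $v\in V$ belongs to some test and is omitted by some test;
\item[(A2)] for each test $Q$, the framework $H|Q$ is $\stb$-compact.
\end{description}
For each test $Q$ take two new arguments $s_Q^1$ and $s_Q^2$, its
{\em selectors}. Assign to each selector $s$ a new argument $g(s)$, its
{\em guard}, in one of two ways. With {\em shared} guards there are just two
guards $z^1,z^2$, and $g(s_Q^j)=z^j$. With {\em private} guards the map $g$ is
one-to-one. In both cases the two selectors of a test have different guards.
Let $Z$ be the set of all guards. Selectors and guards together are called
{\em switches}.

The framework $H[\Q]$ consists of $H$, the switches, and the following
attacks:
\begin{enumerate}
\item each selector and its guard attack each other;
\item selectors of different tests attack each other;
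\item each selector of $Q$ attacks all of $V\setminus Q$.
\end{enumerate}
A {\em pattern} for $Q$ is a nonempty set $I\subseteq\{s_Q^1,s_Q^2\}$. We put
\[
I^*=I\cup(Z\setminus g(I)).
\]

\begin{proposition}\label{wrap}
In the following lists, $Q$ ranges over tests and $I$ over patterns for $Q$.
\begin{enumerate}
\item[(i)] The stable extensions of $H[\Q]$ are the sets $Z\cup K$ with
$K\in\stb(H)$, and the sets $I^*\cup K$ with $K\in\stb(H|Q)$.
\item[(ii)] Let the guards be shared and let $\sigma\in\{\adm,\com\}$. Then
$\sigma(H[\Q])$ consists of the proper subsets of $Z$, the sets $Z\cup K$ with
$K\in\sigma(H)$, and the sets $I\cup K$ and $I^*\cup K$ with
$K\in\sigma(H|Q)$.
\end{enumerate}
\end{proposition}
Proof: (i) A stable extension with no selector attacks no guard, so it
contains $Z$. The set $Z$ attacks all selectors and has no conflict with $V$.
Hence, for $K\subseteq V$, the set $Z\cup K$ is stable exactly when
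$K\in\stb(H)$.

In any other stable extension, the selectors form a pattern $I$ for one test
$Q$. The attacked guards are those in $g(I)$, so the switches in the extension
form the set $I^*$. This set is conflict-free, attacks all other switches and
all of $V\setminus Q$, and has no conflict with $Q$. Hence $I^*\cup K$ is
stable exactly when $K\in\stb(H|Q)$.

(ii) Let $X=W\cup K$ be conflict-free, where $W$ consists of switches and
$K\subseteq V$. Then $W$ is a subset of $Z$, or a pattern $I$, or a set $I^*$.
Attacks between switches are mutual, and $V$ attacks no switch. So $X$ defends
every element of $W$.

Moreover, $X$ defends no other switch. This is clear for switches attacked by
$W$. If $W\subseteq Z$, the remaining switches are the missing guards and
their selectors. If $W$ is a single selector, they are the other selector of
the same test and its guard. If $W=I^*$, there are none. In each case, every
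remaining switch is attacked by another one, and so is not defended.

We are left with the arguments in $V$. Suppose that $W$ is a proper subset of
$Z$, say $z^j\notin W$. By (A1), each $v\in V$ is attacked by some $s_Q^j$,
which $X$ does not attack. So $X$ defends nothing in $V$, and it is a
$\sigma$-extension exactly when $K=\emptyset$.

If $W=Z$, then $X$ attacks all selectors. So it defends $v\in V$ exactly when
$K$ defends $v$ in $H$.

Finally, let $W$ be $I$ or $I^*$, with $I$ a pattern for $Q$. Then $W$ attacks
$V\setminus Q$ and the selectors of all other tests. So $K\subseteq Q$, and
$X$ defends $v\in V$ exactly when $v\in Q$ and $K$ defends $v$ in $H|Q$. The
assertion follows. \eop

The next result is the reason for giving each test two selectors. The three
patterns of a test force the guards to attack the selectors in {\em every}
compact representation.

\begin{proposition}\label{force}
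Let $\T$ be a family of conflict-free sets of $H[\Q]$. Assume that $\T$
contains a superset of $Z$, and all sets $I^*\cup K$, where $I$ is a pattern
for a test $Q$ and $K\in\stb(H|Q)$.
\begin{enumerate}
\item[(i)] Each guard is compatible in $\T$ with every argument other than the
selectors it guards. The selectors of $Q$ are compatible with all elements of
$Q$.
\item[(ii)] Let $G$ be a $\sigma$-compact framework with $\sigma(G)=\T$. If
$\sigma=\stg$, assume that the guards are private. Then, in $G$, each selector
is attacked by its guard.
\end{enumerate}
\end{proposition}
Proof: (i) Guards are compatible with each other, since a member contains $Z$.
Let $s$ be a selector of $Q$ and let $v\in Q$. By (A2), some $K\in\stb(H|Q)$
contains $v$. The member $\{s\}^*\cup K$ contains $s$, $v$ and all guards
other than $g(s)$. The assertion now follows from (A1) and the fact that the
two selectors of $Q$ have different guards.

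(ii) Let $s$ and $s'$ be the selectors of $Q$, and let $K\in\stb(H|Q)$.
Consider the members
\[
S=\{s'\}^*\cup K,\qquad
S'=\{s,s'\}^*\cup K=(S\setminus\{g(s)\})\cup\{s\}.
\]
In $G$, an attack within $S\cup S'$ can only be between $s$ and $g(s)$.
Suppose that $g(s)$ does not attack $s$.

Assume first that $\sigma\neq\stg$. The sets $S$ and $S'$ are stable in
$H[\Q]$, so they are maximal in $\T$. By (P1), they are preferred in $G$. By
(P3), their union is not conflict-free. Hence $s$ attacks $g(s)$. But $S$ does
not attack $s$, which contradicts its admissibility.

Now let $\sigma=\stg$. By (P1), the set $S\cup\{s\}$ is not conflict-free, so
again $s$ attacks $g(s)$. Since the guards are private, (i) shows that $g(s)$
attacks nothing. Therefore the range of $S'$ contains the range of $S$. It
also contains $s$, which the range of $S$ does not. This contradicts
$S\in\stg(G)$. \eop

\section{Compact frameworks}\label{compact}

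Our main result is the following.

\begin{theorem}\label{main}
For each $\sigma\in\{\adm,\com,\prf,\stb,\sem,\stg\}$, it is
$\Sigma_2^P$-complete to decide whether a family is compactly
$\sigma$-representable. For $\sigma\neq\stg$, this remains true if all members
have at most five elements.
\end{theorem}

We first construct the reduction and prove its properties. It starts from the
following $\Sigma_2^P$-complete problem \cite{st76,wr76}. Given a CNF formula
$\psi$ with nonempty clauses, and a set $X_0$ of its variables, decide whether
some valuation of $X_0$ cannot be extended to a model of $\psi$.

Take atoms $v^+,v^-$ for each variable $v$, and two more atoms $t_1,t_2$. Let
$\Phi$ consist of the following clauses:
\begin{enumerate}
\item the clauses of $\psi$, with $v$ replaced by $v^+$ and $\neg v$ by $v^-$;
\item $\neg v^+\vee\neg v^-$, for each variable $v$;
\item $c_{a,t}=a\vee t$, for $a\in\{v^+,v^-\}$, $v\in X_0$ and
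$t\in\{t_1,t_2\}$.
\end{enumerate}
Each clause of $\Phi$ is {\em positive} (all its literals are atoms) or
{\em negative} (none is). Put $\Pi=\{\{v^+,v^-\}\colon v\in X_0\}$. A
{\em choice} is a function $\gamma$ that picks an atom $\gamma(\pi)\in\pi$ for
each $\pi\in\Pi$. Let $\Phi_\gamma$ be $\Phi$ together with the unit clauses
$\gamma(\pi)$.

Choices correspond to valuations of $X_0$, with $v$ true when $v^+$ is picked.
The set $\Phi_\gamma$ is satisfiable exactly when this valuation extends to a
model of $\psi$. Indeed, from a model of $\Phi_\gamma$ we get such an
extension by giving $v$ the value of $v^+$. In the other direction, give $v^+$
and $v^-$ the values of $v$ and $\neg v$, and make $t_1,t_2$ true. So we have
to decide whether $\Phi_\gamma$ is unsatisfiable for some choice $\gamma$.

For each choice $\gamma$ we define a framework $H_\gamma$. Its set of
arguments $V$ consists of all literals over our atoms, one argument for each
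clause of $\Phi$, one for each pair in $\Pi$, and four more arguments
$w_1,w_2,k_1,k_2$. All these are regarded as distinct. Put
\[
\begin{array}{ll}
L_1=\{\mbox{atoms}\}\cup\{w_1\}, &
L_2=\{\mbox{negated atoms}\}\cup\{w_2\},\\
C_1=\{\mbox{positive clauses}\}\cup\Pi,\qquad &
C_2=\{\mbox{negative clauses}\},\\
A_1=L_1\cup C_2, & A_2=L_2\cup C_1.
\end{array}
\]
The attacks of $H_\gamma$ are the following, where $i=1,2$:
\begin{enumerate}
\item complementary literals attack each other;
\item each element of $C_i$ attacks all of $L_i$;
\item each clause is attacked by its literals, and each $\pi\in\Pi$ by
$\gamma(\pi)$;
\item $k_i$ attacks all of $A_i$;
\item in the {\em ordinary variant}, $w_1$ attacks $k_2$ and $w_2$ attacks
$k_1$; in the {\em stage variant}, $w_i$ attacks $k_i$ instead.
\end{enumerate}
We use the stage variant when $\sigma=\stg$, and the ordinary one otherwise.

Two elements of $V$ are {\em adjacent} if one of them attacks the other in
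$H_\gamma$. Adjacency does not depend on $\gamma$, because $\pi$ attacks both
its atoms. No two elements of $A_1$ are adjacent, and the same holds for
$A_2$.

\begin{proposition}\label{core}
\begin{enumerate}
\item[(i)] If an admissible set of $H_\gamma$ contains both $w_1$ and $w_2$,
then $\Phi_\gamma$ is satisfiable.
\item[(ii)] In the ordinary variant, the admissible sets not containing both
$w_1$ and $w_2$ are $\emptyset$ and $\{k_1,k_2\}$. Both are complete, and only
the second is stable.
\item[(iii)] In the stage variant, the stable extensions not containing both
$w_1$ and $w_2$ are $\{k_1,k_2\}$, $\{k_2\}\cup A_1$ and $\{k_1\}\cup A_2$.
\end{enumerate}
\end{proposition}
Proof: (i) Such a set contains neither $k_1$ nor $k_2$, and it must attack all
of $C_1\cup C_2$. So it contains a literal from each clause of $\Phi_\gamma$.
It contains no complementary literals.

(ii) Let $K$ be admissible. If $K$ meets $A_1$, then it must attack $k_1$, so
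$w_2\in K$. If it meets $A_2$, then likewise $w_1\in K$. As $w_i\in A_i$,
either $K$ contains both $w_1$ and $w_2$, or $K\subseteq\{k_1,k_2\}$. The set
$\{k_1\}$ does not attack its attacker $w_2$, and $\{k_2\}$ does not attack
$w_1$. The set $\{k_1,k_2\}$ is stable. The empty set is complete, since every
argument has an attacker.

(iii) The three sets are stable. A stable extension that omits $k_i$ contains
$w_i$, the only attacker of $k_i$. So we need only consider extensions
containing $k_1$ or $k_2$. One that contains both equals $\{k_1,k_2\}$. One
that contains $k_1$ but not $k_2$ is disjoint from $A_1\cup\{k_2\}$. It then
attacks nothing in $A_2$, and so equals $\{k_1\}\cup A_2$. The remaining case
is symmetric. \eop

Next we choose the family $\Q$ of tests. The tests of type (T0) are the sets
$\{u,v\}\subseteq V$ with $u,v$ not adjacent, including all singletons. The
other tests are the sets $K\cup K'$ given by this table.
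\[
\begin{array}{llll}
 & K & K' & \mbox{for all}\\ \hline
\mbox{(T1)} & \{\ell\} & \{\bar\ell\} & \mbox{literals $\ell$}\\
\mbox{(T2)} & \{\ell,x\} & \{c\} &
 \mbox{clauses $c\in C_i$, $\ell\in c$, $x\in L_i$}\\
\mbox{(T3)} & \{a,b,x\} & \{\pi,c_{a,t},c_{b,t}\} &
 \pi=\{a,b\}\in\Pi,\ x\in L_1,\ t\in\{t_1,t_2\}\setminus\{x\}\\
\mbox{(T4)} & \{w_1,w_2,x\} & \{k_1,k_2\} & x\in L_1\cup L_2
\end{array}
\]
Here $\bar\ell$ is the complement of $\ell$, and $x$ may coincide with another
listed element of $K$. The clauses $c_{a,t}$ and $c_{b,t}$ in (T3) serve to
hide which atom of $\pi$ was picked.

\begin{proposition}\label{tests}
Let $Q$ be a test.
\begin{enumerate}
\item[(i)] In type (T0), the set $Q$ is stable in $H_\gamma|Q$. In the other
types, both $K$ and $K'$ are.
\item[(ii)] The admissible, complete and stable extensions of $H_\gamma|Q$ do
not depend on $\gamma$.
\item[(iii)] In the ordinary variant, each admissible set of $H_\gamma|Q$ is
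contained in one of the stable extensions named in (i).
\end{enumerate}
\end{proposition}
Proof: Assertion (i) is read off from the list of attacks. In all types but
(T3), the framework $H_\gamma|Q$ itself does not depend on $\gamma$, which
gives (ii). Assertion (iii) is trivial for (T0). In (T1)--(T3), each element
of $K'$ attacks all of $K$, so every conflict-free set lies in $K$ or in $K'$.
In (T4), an admissible set meeting $K$ contains $w_1$ and $w_2$, by the
argument for Proposition~\ref{core}(ii). It is therefore disjoint from $K'$.

It remains to prove (ii) for (T3). A nonempty subset of $K'$ attacks all of
$K$, so it is admissible and defends all of $K'$. A nonempty subset of $K$ is
admissible exactly when it attacks all of $K'$. Since $t\notin Q$, the only
attacker of $c_{a,t}$ in $Q$ is $a$, and the only attacker of $c_{b,t}$ is
$b$. So the subset must contain $a$ and $b$. If it does, it attacks $\pi$ for
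either value of $\gamma(\pi)$, and it defends all of $K$. Thus the admissible
sets do not depend on $\gamma$. The complete extensions are $\emptyset$, $K$
and $K'$, and the stable ones are $K$ and $K'$. \eop

In particular, (A1) and (A2) hold. Put $F_\gamma=H_\gamma[\Q]$, with shared
guards in the ordinary variant and private guards in the stage variant. Call a
set {\em exceptional} if it contains $Z\cup\{w_1,w_2\}$. Let
$\hat\sigma=\sigma$ for $\sigma\in\{\adm,\com\}$, and $\hat\sigma=\stb$
otherwise. The output of the reduction is the family
\[
\T_\sigma=\{X\in\hat\sigma(F_\gamma)\colon\mbox{$X$ is not exceptional}\}.
\]
By Propositions \ref{wrap} and \ref{core}, its members are:
\begin{description}
\item[(M1)] the sets $I^*\cup K$, where $I$ is a pattern for a test $Q$ and
$K\in\stb(H_\gamma|Q)$;
\item[(M2)] the set $B=Z\cup\{k_1,k_2\}$;
\item[(M3)] if $\sigma=\stg$, also $B_1=Z\cup\{k_2\}\cup A_1$ and
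$B_2=Z\cup\{k_1\}\cup A_2$;
\item[(M4)] if $\sigma\in\{\adm,\com\}$, also the subsets of $Z$, and the sets
$I\cup K$ and $I^*\cup K$, where $I$ is a pattern for a test $Q$ and
$K\in\sigma(H_\gamma|Q)$.
\end{description}
By Proposition~\ref{tests}(ii), the family $\T_\sigma$ does not depend on
$\gamma$. There are polynomially many tests, each with at most six elements,
so $\T_\sigma$ can be listed in polynomial time. Its union is the set of all
arguments of $F_\gamma$. Proposition~\ref{tests}(iii) gives one more fact.
\begin{description}
\item[(F1)] In the ordinary variant, every member of $\T_{\adm}$ is contained
in a member of $\T_{\stb}$, and has at most five elements.
\end{description}

\begin{proposition}\label{yes}
If $\Phi_\gamma$ is unsatisfiable, then $\sigma(F_\gamma)=\T_\sigma$. In
particular, $\T_\sigma$ is compactly $\sigma$-representable.
\end{proposition}
Proof: By Propositions \ref{wrap} and \ref{core}(i), no set in
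$\hat\sigma(F_\gamma)$ is exceptional. So $\hat\sigma(F_\gamma)=\T_\sigma$.
This proves the assertion for $\adm$, $\com$ and $\stb$. For $\prf$ it follows
from (F1), and for $\sem$ and $\stg$ from (P2). \eop

For the converse we must consider an arbitrary compact representation. Its
attacks may be quite different from those of the frameworks $F_\gamma$.

\begin{proposition}\label{no}
If $\T_\sigma$ is compactly $\sigma$-representable, then $\Phi_\gamma$ is
unsatisfiable for some choice $\gamma$.
\end{proposition}
Proof: Let $G$ be $\sigma$-compact with $\sigma(G)=\T_\sigma$. In this proof,
attacks and ranges are those of $G$, while adjacency keeps its earlier
meaning. Proposition~\ref{force} applies, so $Z$ attacks every selector, and
there are no attacks between $Z$ and $V$. By the tests (T0), elements of $V$
that are not adjacent are compatible. So every attack within $V$ joins
adjacent arguments.

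We first show that, for $\sigma\in\{\sem,\stg\}$, the member $B$ is stable in
$G$. Let $U$ be the set of arguments outside the range of $B$. Then
$U\subseteq A_1\cup A_2$.

Let $\sigma=\sem$. By (P4), the framework $G|U$ has a stable extension $K$.
The set $B$ attacks nothing in $U$. As $B$ is admissible, nothing in $U$
attacks an element of $B$. So $B\cup K$ is stable in $G$. Since $B$ is
preferred, $K=\emptyset$, and $B$ is stable.

Let $\sigma=\stg$, and suppose that $v\in U$. By symmetry, we may assume that
$v\in A_1$. By (P1), the set $B\cup\{v\}$ is not conflict-free. In the stage
variant, $v$ is compatible with itself and with every element of $B$ other
than $k_1$. Hence $v$ attacks $k_1$. Also, $k_1$ can attack only selectors and
elements of $A_1$. So the range of the conflict-free set
$B_1=(B\setminus\{k_1\})\cup A_1$ contains the range of $B$, and it contains
$v$ as well. This contradicts $B\in\stg(G)$. Thus $B$ is stable.

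By (P2), we now have $\stb(G)=\T_\sigma$ whenever
$\sigma\in\{\stb,\sem,\stg\}$.

Define a choice $\gamma$ as follows. If some atom of $\pi$ attacks $\pi$, let
$\gamma(\pi)$ be such an atom. Otherwise pick either atom. Suppose that
$\Phi_\gamma$ has a model, and let $\alpha$ be the set of literals true in it.
Put
\[
E=Z\cup\{w_1,w_2\}\cup\alpha.
\]
The elements of $E$ are pairwise compatible, so $E$ is conflict-free. It is
exceptional, so it is contained in no member of $\T_\sigma$. We prove the
following fact.
\begin{description}
\item[(F2)] Let $v\in V\setminus E$ be adjacent to $x\in E\cap V$. Then there
is $S\in\T_\sigma$ such that $x\in S$, $v\notin S$, and if $S$ attacks $v$
then so does $E$.
\end{description}
We select a test $Q=K\cup K'$ from the table, with $x\in K$ and $v\in K'$.
\begin{itemize}
\item If $v$ is a literal, then $x=\bar v$. Use (T1) with $K=\{x\}$.
\item If $v$ is a clause in $C_i$, then $x\in L_i$. Some literal $\ell$ of $v$
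lies in $\alpha$. Use (T2) with $K=\{\ell,x\}$.
\item If $v$ is a pair $\{a,b\}\in\Pi$, then $x\in L_1$. Use (T3) with
$K=\{a,b,x\}$ and any $t\in\{t_1,t_2\}\setminus\{x\}$.
\item If $v$ is $k_1$ or $k_2$, use (T4) with $K=\{w_1,w_2,x\}$.
\end{itemize}
In each case, if $K$ attacks $v$, then $E$ attacks $v$. In the first, second
and fourth cases this holds because $K\subseteq E$. In the third, if $a$ or
$b$ attacks $v$, then $\gamma(v)$ attacks $v$, and $\gamma(v)\in\alpha$. Now
take $S=\{s_Q^1,s_Q^2\}^*\cup K$. By Proposition~\ref{force}(i), every switch
in $S$ is compatible with $v$. So $S$ can attack $v$ only through $K$. This
proves (F2).

Assume that $\sigma\in\{\stb,\sem,\stg\}$. Each $v\in V\setminus E$ is
adjacent to an element of $E$: a false literal to its complement, and an
element of $C_i\cup\{k_i\}$ to $w_i$. The member $S$ given by (F2) is stable,
so it attacks $v$. Hence $E$ attacks $v$. Since $E$ also attacks every
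selector, $E\in\stb(G)=\T_\sigma$, a contradiction.

Assume that $\sigma\in\{\adm,\com,\prf\}$, and let $v$ attack $x\in E$. If $v$
is a selector, then $E$ attacks it. Otherwise $v\in V\setminus E$, $x\in V$,
and the two are adjacent. The member $S$ given by (F2) is admissible and
contains $x$, so it attacks $v$. Hence $E$ attacks $v$. Thus $E$ is
admissible. It is then contained in a preferred extension of $G$, which
belongs to $\sigma(G)=\T_\sigma$. This is again a contradiction. So
$\Phi_\gamma$ is unsatisfiable. \eop

\noindent
Proof of Theorem~\ref{main}: Hardness follows from Propositions \ref{yes} and
\ref{no}. The bound on the size of the members follows from (F1).

For membership, guess an attack relation on $\bigcup\T$, and let $G$ be the
resulting framework. It suffices to show that the condition $\sigma(G)=\T$ is
in coNP. This is clear for $\adm$, $\com$ and $\stb$, where membership of a
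set in $\sigma(G)$ can be tested in polynomial time.

For the other semantics, $\sigma(G)$ is the set of maximal elements of a
family $\mathcal D$ under a strict partial order $\prec$. Here $\mathcal D$
consists of the admissible or of the conflict-free sets, and $\prec$ is proper
inclusion of the sets or of their ranges. Both can be tested in polynomial
time. We claim that $\sigma(G)=\T$ if and only if $\T\subseteq\mathcal D$ and,
for all $X\in\mathcal D$,
\[
X\notin\T\quad\mbox{iff}\quad X\prec T\ \mbox{for some $T\in\T$}.
\]
Necessity holds because each non-maximal element lies below a maximal one.
Conversely, the condition puts all maximal elements in $\T$. A non-maximal
element then lies below a member of $\T$, and so is not in $\T$. The condition
is in coNP, as required. \eop

\begin{corollary}\label{no-char}
Unless $\mathrm{NP}=\mathrm{coNP}$, the class of compactly
$\sigma$-representable families belongs neither to NP nor to coNP, for any of
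the six semantics. \hfill$\Box$
\end{corollary}

The stable extensions of a framework are the kernels of the digraph obtained
by reversing its arcs. So Theorem~\ref{main} also has a graph-theoretic form.

\begin{corollary}\label{kernel}
Given a family $\T$, it is $\Sigma_2^P$-complete to decide whether $\T$ is the
family of all kernels of a digraph with vertex set $\bigcup\T$. \hfill$\Box$
\end{corollary}

\section{Removing auxiliary arguments}

We turn to the case in which a framework is given and a smaller equivalent one
is sought. The exceptional extensions of $F_\gamma$ can all be removed by one
self-attacking argument. It plays the role of the self-defeating defaults of
\cite{mtt97}.

\begin{theorem}\label{one-aux}
For each of the six semantics, it is $\Sigma_2^P$-complete to decide, given a
framework $F$ and the list $\sigma(F)$, whether $F$ is $\sigma$-equivalent to
a $\sigma$-compact framework. This remains true if $F$ has exactly one
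auxiliary argument.
\end{theorem}
Proof: Membership follows from Theorem~\ref{main}. For hardness, it is enough
to construct in polynomial time a framework $F$ with one auxiliary argument
and with $\sigma(F)=\T_\sigma$. Fix any choice $\gamma$. Obtain $F$ from
$F_\gamma$ by adding an argument $e$. It attacks itself and $w_1$, and it is
attacked by $k_1$, $k_2$ and all selectors.

An exceptional conflict-free set contains no selector and no $k_i$, so it does
not attack $e$. By (M1)--(M4), every member of $\T_\sigma$ attacks $e$, except
for the subsets of $Z$.

The stable extensions of $F$ are those of $F_\gamma$ that attack $e$, that is,
the non-exceptional ones. Together with (P2), this settles $\stb$, $\sem$ and
$\stg$.

The other semantics use the ordinary variant. The admissible sets of $F$ are
those of $F_\gamma$ that omit $w_1$ or attack $e$. Hence $\adm(F)=\T_{\adm}$,
and $\prf(F)=\T_{\prf}$ by (F1). Finally, let $X\in\T_{\adm}$. If $X$ attacks
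$e$, then it defends the same arguments in $F$ as in $F_\gamma$. Otherwise
$X\subseteq Z$. Then $X$ is complete in $F_\gamma$ and defends no further
argument in $F$, so it is complete in both. Therefore $\com(F)=\T_{\com}$.
\eop

\begin{corollary}\label{min}
Given a framework $F$ and an integer $m$, it is $\Sigma_2^P$-hard to decide
whether $F$ is $\sigma$-equivalent to a framework with at most $m$ arguments.
For $\sigma\in\{\adm,\com,\stb\}$, the problem is $\Sigma_2^P$-complete.
\end{corollary}
Proof: For hardness, take $F$ from the preceding proof and
$m=|\bigcup\T_\sigma|$. For membership, we may assume that $F$ has more than
$m$ arguments. Guess a framework $G$ with at most $m$ arguments, and check
that each set belongs to $\sigma(F)$ exactly when it belongs to $\sigma(G)$.
For the three semantics named, this check is in coNP. \eop

\section{Conclusions}

The complexity of representability is now determined for all six semantics,
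both with and without auxiliary arguments. With them, the problem is
polynomial for five of the semantics \cite{ddlw15} and NP-complete for the
complete semantics (Theorem~\ref{com-np}). Without them, it is
$\Sigma_2^P$-complete in every case (Theorem~\ref{main}). Under the usual
complexity assumptions, the characterization problem of \cite{bdlsw14}
therefore has no efficiently checkable solution (Corollary~\ref{no-char}).

We also showed that it is $\Sigma_2^P$-complete to decide whether one can do
without a single auxiliary argument, even when all extensions are known
(Theorem~\ref{one-aux}). This yields the exact complexity of minimizing the
number of arguments for three of the semantics (Corollary~\ref{min}).

Two narrower questions remain. For the preferred, semi-stable and stage
semantics, we have only a lower bound for minimization when the extensions are
not listed. And for the stage semantics our reduction uses large extensions,
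so we do not know whether Theorem~\ref{main} holds in that case for members of
bounded size.

\end{document}
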